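\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{effective}}
\newtheorem*{thmC}{Theorem \ref{universal}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ej}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pe}{\mathcal{P}}
\newcommand{\kp}{\mathcal{K}_{\mathcal{P}}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle_K}

\begin{document}

\title{A Magnus embedding theorem for locally indicable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a group $\langle X\mid R\rangle$ is locally indicable if and only if it embeds in the quotient of the Malcev completion of the free group on $X$ by the abstract, not necessarily closed, normal subgroup generated by the rational powers of the relators. The proof gives an explicit bound on the nilpotency class involved. As an application we construct one locally indicable group $U_1$ that receives a natural homomorphism from every group with a homology circle presentation. This homomorphism is injective exactly when the group is locally indicable.
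\end{abstract}

\maketitle

\section{Introduction}

A group is locally indicable if every nontrivial finitely generated subgroup maps onto $\Z$. The notion goes back to Higman \cite{hig}. Brodskii \cite{br} and Howie \cite{h0,h1} brought it into the study of equations over groups and of $2$-complexes, and showed that torsion-free one-relator groups have this property. By theorems of Gersten \cite{ge0} and of Howie and Schneebeli \cite{hs}, the locally indicable groups are precisely the conservative ones. Every group $G$ has a smallest normal subgroup with locally indicable quotient. Following \cite{iv} we call it \emph{Adams's subgroup}, and we denote it by $\A(G)$.

Barreto and Minian \cite{bm} asked which presentations with the homology of a circle define locally indicable groups. Extending a theorem of Howie \cite{h2}, they showed that it suffices for all the relators but one to have concatenable minima, and they applied this to labelled oriented trees (LOTs) and to Adian presentations. Other sufficient conditions appear in \cite{bm2,hr}. Some hypothesis is needed, as the free product of $\Z$ with a perfect group of deficiency zero shows.

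In this paper we give a condition that is both necessary and sufficient, and that applies to every presentation. It is stated in terms of the nilpotent quotients of the free group on the generators. This may be unexpected, since the nilpotent quotients of a group $G$ with $H_1(G)=\Z$ are all cyclic.

Fix a field $K$ of characteristic zero, for instance $\Q$. Let $G=\langle X\mid R\rangle$, and let $\hF$ be the Malcev completion over $K$ of the free group $F$ on $X$. Each $x\in\hF$ has powers $x^\lambda$ for $\lambda\in K$. Let $\nc{R}$ be the normal subgroup of the abstract group $\hF$ generated by the elements $r^\lambda$ with $r\in R$ and $\lambda\in K$. For finite $X$ it is classical that $G$ embeds in the quotient of $\hF$ by the \emph{closure} of $\nc R$ if and only if $G$ is residually torsion-free nilpotent (see \cite{mag} and \cite[Appendix A]{qu}). Our main result identifies the property obtained when the closure is not taken.

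\begin{thmA}
Let $G=\langle X\mid R\rangle$ be any group. Then $\hF/\nc R$ is locally indicable, and the kernel of the natural map $G\to \hF/\nc R$ is $\A(G)$. In particular, $G$ is locally indicable if and only if this map is injective.
\end{thmA}

We deduce it from a finite statement. It compares the number of relators that an element requires in a nilpotent quotient of $F$ with the number of generators of a subgroup that obstructs local indicability.

\begin{thmB}[abridged]
Let $G=F/N$, and let $g\in F$ and $r_1,\ldots,r_k\in N$ be nonempty words of total length $L$. Suppose that, in the quotient of $\hF$ of class $L^{L-1}$, the element $g$ is a product of conjugates of $r_1^{\lambda_1},\ldots,r_k^{\lambda_k}$, in this order, for some $\lambda_i\in K$. Then the image of $g$ in $G$ lies in a $k$-generator subgroup with finite abelianization. Conversely, if it lies in a $d$-generator subgroup with finite abelianization, then $g$ is a product of $2d+1$ conjugates in $\hF$ of powers of elements of $N$.
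\end{thmB}

The bound on the class also yields a test for local indicability in finite $p$-groups whose class does not depend on $p$ (Corollary \ref{finite}).

The relators of a presentation with $H_2=0$ are part of a basis of $\hF$. For such presentations the target group therefore does not depend on the relators. Put
$$U_d=\hF(t_1,\ldots,t_d,y_1,y_2,\ldots)\big/\nc{y_1,y_2,\ldots}.$$

\begin{thmC}[abridged]
The group $U_d$ is locally indicable. Let $\pe$ be a finite presentation of deficiency $d$ of a group $G$, with $H_2(\kp;\Q)=0$. Any $d$ words representing a basis of $H_1(G;\Q)$ determine a homomorphism $\rho:G\to U_d$ with kernel $\A(G)$. Thus $G$ is locally indicable if and only if $\rho$ is injective.
\end{thmC}

In particular, all knot groups and all the homology circle groups treated in \cite{bm} are subgroups of the single group $U_1$.

The closest earlier results concern the easier half of Theorem \ref{main}, in the profinite setting. Howie \cite{h3} showed that products of conjugacy classes in a free group need not be closed in the pro-$p$ topology. Nikolov, Schneider and Thom \cite{nst} proved that a nontrivial finitely generated group which is approximable by finite solvable groups has a nontrivial abelian quotient. The relation between approximations and abstract normal closures in completions is due to Glebsky \cite{gl1}, who also used wreath products with a finite quotient to study extensions \cite{gl2}. Our induction is a tower argument in the manner of Howie \cite{h0}, and Lemma \ref{serre} adapts a well-known argument of Serre. The additional ingredient is a nilpotent substitute for an infinite wreath product. It consists of polynomial functions, and these are chosen only after a solution of the equation has been given.

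We should be clear about what is not achieved. Our criterion is a characterization and not an algorithm: deciding it for homology circle presentations includes the triviality problem for balanced presentations. It does not by itself prove that every LOT group is locally indicable, which is the question that motivated \cite{bm}. The asphericity of LOT presentations now follows from the recent proof of Whitehead's conjecture \cite{wh}, which we neither use nor recover.

\section{Main results}

Throughout, $K$ is a field of characteristic zero. By a \emph{unipotent group} we mean a finite-dimensional nilpotent Lie algebra over $K$, made into a group by the Baker--Campbell--Hausdorff formula and written multiplicatively. Its class is the class of the Lie algebra, and its powers are $x^\lambda=\exp(\lambda\log x)$ for $\lambda\in K$. A \emph{morphism} is a map induced by a homomorphism of Lie algebras. Morphisms are group homomorphisms and preserve powers.

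For a finite set $E$, let $Q_c(E)$ be the unipotent group given by the free nilpotent Lie algebra of class $c$ on the symbols $\log e$, $e\in E$. Any map from $E$ to a unipotent group of class at most $c$ extends to a unique morphism on $Q_c(E)$. The Malcev completion of the free group $F(E)$ is
$$\hF(E)=\varprojlim_c Q_c(E),$$
and it contains $F(E)$. We write $\hF_n$ for the kernel of $\hF(E)\to Q_{n-1}(E)$, with $\hF_1=\hF(E)$. Then $[\hF_m,\hF_n]\subseteq \hF_{m+n}$, and $\hF_n/\hF_{n+1}$ is the degree $n$ part of the free Lie algebra.

Any map $E\to\hF(E')$ extends to a morphism $\hF(E)\to\hF(E')$, that is, to an inverse limit of morphisms $Q_c(E)\to Q_c(E')$. If it is bijective for $c=1$, then it is bijective on every graded piece, so it is an isomorphism. For an infinite set $X$ we define $\hF(X)$ as the union of the groups $\hF(E)$ over the finite subsets $E\subset X$. We refer to \cite[Appendix A]{qu} for this material.

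\begin{definition}
For $S\subseteq\hF(X)$, let $\nc S$ be the set of all finite products of conjugates in $\hF(X)$ of elements $s^\lambda$, with $s\in S$ and $\lambda\in K$. It is a normal subgroup of $\hF(X)$. If $G=\langle X\mid R\rangle$, the inclusion $F(X)\subset \hF(X)$ induces a homomorphism
$$\mu:G\longrightarrow\hF(X)/\nc R,$$
which we call the \emph{Magnus map} of the presentation.
\end{definition}

\begin{thm}\label{main}
Let $G=\langle X\mid R\rangle$ be any group. Then $\hF(X)/\nc R$ is locally indicable. The kernel of $\mu$ equals $\A(G)$, and it is the union of the finitely generated subgroups of $G$ with finite abelianization. In particular, $G$ is locally indicable if and only if $\mu$ is injective.
\end{thm}

The substance of Theorem \ref{main} lies in part (a) of the next result. Part (b) shows that the number of generators in (a) is optimal up to a factor of about two.

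\begin{thm}\label{effective}
Let $G=F(X)/N$ and $g\in F(X)$.
\begin{itemize}
\item[(a)] Let $r_1,\ldots,r_k\in N$. Write $g,r_1,\ldots,r_k$ as nonempty words of total length $L$, let $E\subseteq X$ be the set of letters that occur in them, and put $c=L^{L-1}$. Suppose that
\begin{equation}\label{eq}
g=\prod_{i=1}^k a_i\,r_i^{\lambda_i}\,a_i^{-1}\qquad\text{in } Q_c(E)
\end{equation}
for some $a_i\in Q_c(E)$ and $\lambda_i\in K$. Then the image of $g$ in $G$ lies in a subgroup that has finite abelianization and is generated by at most $k$ elements.
\item[(b)] Suppose that the image of $g$ lies in a subgroup of $G$ that has finite abelianization and is generated by $d$ elements. Then $g$ is a product of $2d+1$ conjugates in $\hF(X)$ of powers of elements of $N$.
\end{itemize}
\end{thm}

The proofs require two lemmas. The first is the pro-unipotent form of Serre's argument that the commutator subgroup of a finitely generated pro-$p$ group is closed (see \cite[Chapter 1]{ddms}).

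\begin{lemma}\label{serre}
Let $s_1,\ldots,s_d$ be elements of $\hF=\hF(x_1,\ldots,x_d)$ whose images in $\hF/\hF_2=K^d$ are linearly independent. Then every element of $\hF$ has the form
$$\prod_{j=1}^d s_j^{\nu_j}\,u_j^{-1}s_ju_j\qquad(\nu_j\in K,\ u_j\in\hF).$$
\end{lemma}

\begin{proof}
The morphism $x_j\mapsto s_j$ is an automorphism of $\hF$, so we may assume that $s_j=x_j$. Put $[x,u]=x^{-1}u^{-1}xu$. It is enough to write a given $w\in\hF$ as $\prod_j x_j^{\lambda_j}[x_j,u_j]$, and then take $\nu_j=\lambda_j-1$.

Choose the $\lambda_j$ so that this holds modulo $\hF_2$ with all $u_j=1$. Suppose that it holds modulo $\hF_{n+1}$ for some $n\geq1$. Every homogeneous Lie element of degree $n+1$ has the form $\sum_j[\log x_j,V_j]$ with $V_j$ homogeneous of degree $n$. Hence the error is congruent modulo $\hF_{n+2}$ to $\prod_j[x_j,v_j]$ for some $v_j\in\hF_n$. The elements $[x_j,v_j]$ are central modulo $\hF_{n+2}$, and
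$$[x_j,u_jv_j]\equiv[x_j,u_j][x_j,v_j]\pmod{\hF_{n+2}}.$$
So after replacing each $u_j$ by $u_jv_j$, the equation holds modulo $\hF_{n+2}$. The successive values of $u_j$ converge, and the equation holds in the limit.
\end{proof}

The second lemma provides our substitute for a wreath product. What matters is that its class depends only on the number of points at which a function is prescribed, and not on their positions.

\begin{lemma}\label{lamps}
Let $B$ be a unipotent group of class at most $c$, and let $L\geq1$ be an integer. There are a group $P$ of functions $K\to B$, under pointwise multiplication, and a unipotent group $W$ of class at most $cL$, with the following properties.
\begin{itemize}
\item[(i)] The elements of $W$ are the pairs $(f,s)\in P\times K$, and
$$(f,s)(f',s')=\big(z\mapsto f(z)f'(z+s),\ s+s'\big).$$
\item[(ii)] The map $(f,s)\mapsto s$ is a morphism, and $(f,0)^\lambda=(z\mapsto f(z)^\lambda,\,0)$.
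\item[(iii)] Every function to $B$ defined on at most $L$ points of $K$ extends to an element of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathfrak b=\mathfrak b_1\supseteq\mathfrak b_2\supseteq\cdots$ be the lower central series of the Lie algebra of $B$. Let $\mathfrak p\subset\mathfrak b\otimes K[z]$ be the span of the elements $bz^i$ with $b\in\mathfrak b_j$ and $0\le i\le j(L-1)$, for $1\le j\le c$. This is a finite-dimensional subalgebra, invariant under $\partial=d/dz$. Put $\mathfrak w=\mathfrak p\rtimes K\partial$.

Let $\mathfrak w_1=\mathfrak w$. For $n\geq2$, let $\mathfrak w_n$ be the span of those $bz^i$ above for which $jL-i\geq n$. The quantity $jL-i$ always lies between $1$ and $cL$. It adds under brackets, and $\partial$ raises it by one. Thus $[\mathfrak w,\mathfrak w_n]\subseteq\mathfrak w_{n+1}$ and $\mathfrak w_{cL+1}=0$, so $W=\exp\mathfrak w$ has class at most $cL$.

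Let $P=\exp\mathfrak p$. Evaluation at a point of $K$ is a Lie algebra homomorphism $\mathfrak p\to\mathfrak b$. As $K$ is infinite, these evaluations identify $P$ with a group of functions $K\to B$ in which products and powers are pointwise. Each element of $W$ is uniquely of the form $f\exp(s\partial)$ with $f\in P$, and we call it $(f,s)$. By Taylor's formula, conjugation by $\exp(s\partial)$ sends $f$ to $z\mapsto f(z+s)$. This gives (i) and (ii). Finally, $\mathfrak p$ contains all polynomials of degree less than $L$ with coefficients in $\mathfrak b$, so (iii) follows by Lagrange interpolation.
\end{proof}

We prove Theorem \ref{effective}(a) by induction, for which we need to state it for graphs. Graphs have oriented edges, and $e$ runs from $\iota e$ to $\tau e$. An edge path $\gamma$ in a graph with edge set $E$ spells a word in $E$, which defines an element $[\gamma]\in Q_c(E)$.

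\begin{prop}\label{tower}
Let $\Gamma$ be a finite connected graph with vertex set $V$ and edge set $E$. Let $\gamma_0,\ldots,\gamma_k$, with $k\geq0$, be closed edge paths of positive length that together traverse every edge. Let $L$ be their total length, and put $\delta=L-|V|$ and $c=L^\delta$. Let $Y$ be the $2$-complex obtained by attaching $2$-cells to $\Gamma$ along $\gamma_1,\ldots,\gamma_k$. Suppose that
\begin{equation}\label{eqgraph}
[\gamma_0]=\prod_{i=1}^k a_i\,[\gamma_i]^{\lambda_i}\,a_i^{-1}\qquad\text{in }Q_c(E)
\end{equation}
for some $a_i\in Q_c(E)$ and $\lambda_i\in K$.

Then there are a finite connected $2$-complex $Z$, with at most $k$ $2$-cells and $H_1(Z;\Q)=0$, and a combinatorial map $Z\to Y$ such that $\gamma_0$ lifts to a closed path in $Z$.
\end{prop}

\begin{proof}
A closed path of length $\ell>0$ visits at most $\ell$ vertices, so $\delta\geq0$ and $c\geq1$. We argue by induction on $\delta$. If $H_1(Y;\Q)=0$, take $Z=Y$. Otherwise choose a cellular $1$-cocycle $\varphi:E\to K$ of $Y$ that is not a coboundary, and extend it to a morphism $\varphi:Q_c(E)\to K$. Then $\varphi([\gamma_i])=0$ for $i\geq1$. By \eqref{eqgraph}, also $\varphi([\gamma_0])=0$.

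\smallskip
\noindent\textbf{Step 1. Lifting the paths.}
Let $\widetilde\Gamma$ be the covering graph of $\Gamma$ with vertex set $V\times K$ and edge set $E\times K$, in which $(e,z)$ runs from $(\iota e,z)$ to $(\tau e,z+\varphi(e))$. We call the second coordinate the \emph{level}. Put $z_0=0$ and $z_i=\varphi(a_i)$ for $i\geq1$. Let $\gamma_i'$ be the lift of $\gamma_i$ that starts at level $z_i$. It is closed, because $\varphi([\gamma_i])=0$.

Let $\Gamma''$ be the union of $\gamma_0',\ldots,\gamma_k'$. The projection $\Gamma''\to\Gamma$ is onto. Suppose it were injective on vertices, and let $\zeta(v)$ be the level of the vertex over $v$. Every edge $e$ has a lift in $\Gamma''$, so $\varphi(e)=\zeta(\tau e)-\zeta(\iota e)$, contrary to the choice of $\varphi$. Hence $\Gamma''$ has at least $|V|+1$ vertices.

Let $\Gamma'$ be the component of $\Gamma''$ containing $\gamma_0'$, with vertex set $V'$ and edge set $E'$. Let $I$ be the set of indices $i\geq1$ for which $\gamma_i'$ lies in $\Gamma'$. Let $L'$ be the total length of $\gamma_0'$ and the $\gamma_i'$ with $i\in I$. The remaining paths have total length $L-L'$ and cover the other components of $\Gamma''$. Therefore $|V'|\geq|V|+1-(L-L')$, and
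$$0\le\delta':=L'-|V'|\le\delta-1.$$
In particular the present case does not arise when $\delta=0$. Put $c'=(L')^{\delta'}$. Then $c'L\le c$.

\smallskip
\noindent\textbf{Step 2. Lifting the equation.}
Let $B=Q_{c'}(E')$, and let $P$ and $W$ be given by Lemma \ref{lamps} for $B$ and $L$. The class of $W$ is at most $c$.

Label each edge of $\Gamma'$ with the corresponding generator of $B$, and every other edge of $\Gamma''$ with $1$. For each $e\in E$, at most $L$ edges $(e,z)$ lie in $\Gamma''$. So there is $f_e\in P$ such that $f_e(z)$ is the label of $(e,z)$ whenever this edge lies in $\Gamma''$. Let $\psi:Q_c(E)\to W$ be the morphism with
$$\psi(e)=(f_e,\varphi(e))\qquad(e\in E).$$
The second coordinate of $\psi$ is a morphism that agrees with $\varphi$ on $E$, so it equals $\varphi$.

We have $\psi(e)^{-1}=\big(z\mapsto f_e(z-\varphi(e))^{-1},\,-\varphi(e)\big)$. By the multiplication rule in $W$, it follows that $\psi([\gamma_i])=(h_i,0)$, where $h_i(z)$ is the product of the elements $f_e(z')^{\pm1}$ over the successive edges $(e,z')^{\pm1}$ of the lift of $\gamma_i$ that starts at level $z$. For $z=z_i$ this lift is $\gamma_i'$, so
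$$h_i(z_i)=\begin{cases}[\gamma_i']&\text{if } i=0\text{ or } i\in I,\\ 1&\text{otherwise.}\end{cases}$$
Write $\psi(a_i)=(b_i,z_i)$. Then
$$\psi\big(a_i[\gamma_i]^{\lambda_i}a_i^{-1}\big)=\big(z\mapsto b_i(z)\,h_i(z+z_i)^{\lambda_i}\,b_i(z)^{-1},\ 0\big).$$
Apply $\psi$ to \eqref{eqgraph}. All the factors have second coordinate $0$, so their first coordinates multiply pointwise. Evaluating at $z=0$ gives
$$[\gamma_0']=\prod_{i\in I}b_i(0)\,[\gamma_i']^{\lambda_i}\,b_i(0)^{-1}\qquad\text{in }Q_{c'}(E').$$

\smallskip
\noindent\textbf{Step 3. Conclusion.}
Let $Y'$ be obtained from $\Gamma'$ by attaching $2$-cells along the $\gamma_i'$ with $i\in I$. The projection extends to a combinatorial map $Y'\to Y$ that carries $\gamma_0'$ to $\gamma_0$. By Step 2 the hypotheses hold for $\Gamma'$ and these paths, and $\delta'<\delta$. Induction gives $Z\to Y'$, and the composite $Z\to Y$ is as required.
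\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
(a) Let $\Gamma$ be the graph with one vertex and edge set $E$. Let $\gamma_0,\ldots,\gamma_k$ spell $g,r_1,\ldots,r_k$. Then $\delta=L-1$, and Proposition \ref{tower} gives a map $Z\to Y$, where $Y$ is the standard complex of $\langle E\mid r_1,\ldots,r_k\rangle$.

Since $H_1(Z;\Q)=0$ and $Z$ has at most $k$ $2$-cells, the $1$-skeleton of $Z$ has first Betti number at most $k$. So $\pi_1(Z)$ is generated by at most $k$ elements, and it has finite abelianization. Both properties pass to its image under $\pi_1(Z)\to\pi_1(Y)\to G$. Taking the base point on the lift of $\gamma_0$, this image contains the image of $g$.

(b) Let $h_1,\ldots,h_d\in F(X)$ represent generators of the subgroup, and let $\theta:\hF(x_1,\ldots,x_d)\to\hF(X)$ be the morphism $x_j\mapsto h_j$. Since the abelianization is finite, there are words $s_1,\ldots,s_d$ in the $x_j$ that have linearly independent exponent sum vectors and satisfy $\theta(s_j)\in N$. Write $g=\theta(w)n$, with $w$ a word in the $x_j$ and $n\in N$. By Lemma \ref{serre}, $\theta(w)$ is a product of $2d$ conjugates of powers of the $\theta(s_j)$.
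\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M=\nc R$. We first show that $M$ is closed under powers. Let $m=c_1\cdots c_d$, where each $c_j$ is a conjugate of a power of a relator. Then all powers of $c_j$ lie in $M$. Let $\theta$ be the morphism $x_j\mapsto c_j$, so that $m^\lambda=\theta((x_1\cdots x_d)^\lambda)$. By Lemma \ref{serre} with $s_j=x_j$, this element is a product of conjugates of powers of the $c_j$. Hence $m^\lambda\in M$.

Next let $H\le\hF(X)/M$ be a finitely generated subgroup with finite abelianization. Lift its generators to $h_1,\ldots,h_d\in\hF(X)$, and let $\theta$ now be the morphism $x_j\mapsto h_j$. There are words $s_1,\ldots,s_d$ in the $x_j$ with linearly independent exponent sum vectors and $\theta(s_j)\in M$. By Lemma \ref{serre}, each $h_i$ is a product of conjugates of powers of the $\theta(s_j)$. By the previous paragraph $h_i\in M$, so $H$ is trivial. A finitely generated group with infinite abelianization maps onto $\Z$, so $\hF(X)/M$ is locally indicable.

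Let $S$ be the union of the finitely generated subgroups of $G$ with finite abelianization. Every homomorphism from $G$ to a locally indicable group kills $S$. The image of $\mu$ is locally indicable. Therefore
$$S\subseteq\A(G)\subseteq\ker\mu.$$
Conversely, let $g\in F(X)$ represent an element of $\ker\mu$. Then $g=\prod_{i=1}^k a_ir_i^{\lambda_i}a_i^{-1}$ in $\hF(X)$, for some $r_i\in R$. Let $E$ and $c$ be as in Theorem \ref{effective}(a). Send the letters outside $E$ to $1$ and project to $Q_c(E)$. This gives a solution of \eqref{eq}, so $g$ represents an element of $S$.
\end{proof}

The class of locally indicable groups can now be described without reference to presentations.

\begin{corollary}
A group is locally indicable if and only if it embeds in $\hF(X)/M$ for some set $X$ and some abstract normal subgroup $M$ that is closed under powers.
\end{corollary}

\begin{proof}
The first paragraph of the proof of Theorem \ref{main} shows that $\nc R$ is closed under powers, so the condition is necessary. The second paragraph uses no other property of $M$, so it is sufficient.
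\end{proof}

\subsection*{A criterion in finite groups}
Let $g,r_1,\ldots,r_k\in F$. We say that a homomorphism $\pi$ from $F$ to a finite group \emph{separates $g$ from $(r_1,\ldots,r_k)$} if $\pi(g)$ cannot be written as $\prod_i a_i\pi(r_i)^{n_i}a_i^{-1}$ with $a_i$ in that group and $n_i\in\Z$.

\begin{corollary}\label{finite}
For a group $G=F/N$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is locally indicable.
\item[(ii)] Let $g\in F\setminus N$ and $r_1,\ldots,r_k\in N$ be nonempty words of total length $L$. For all but finitely many primes $p$, some homomorphism to a finite $p$-group of class at most $L^{L-1}$ separates $g$ from $(r_1,\ldots,r_k)$.
\item[(iii)] Let $g\in F\setminus N$ and $r_1,\ldots,r_k\in N$. For infinitely many primes $p$, some homomorphism to a finite $p$-group separates $g$ from $(r_1,\ldots,r_k)$.
\end{itemize}
\end{corollary}

\begin{proof}
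Assume (i), and let $E$ and $c$ be as in Theorem \ref{effective}(a). The free nilpotent Lie ring of class $c$ on $E$ is a free abelian group of finite rank. The Baker--Campbell--Hausdorff formula up to degree $c$ has coefficients in $\Z[1/c!]$. So $Q_c(E)$ is defined over every field in which $c!$ is invertible. Over $\mathbb F_p$, with $p>c$, it is a finite $p$-group of class at most $c$. We map $F$ to it by killing the letters outside $E$.

Equation \eqref{eq} is a finite system of polynomial equations over $\Z[1/c!]$, in the $\lambda_i$ and the coordinates of the $a_i$. Suppose it has a solution over $\mathbb F_p$ for infinitely many $p$. Then it has one over a nonprincipal ultraproduct of these fields, which has characteristic zero. Theorem \ref{effective}(a), applied to that field, and (i) give $g\in N$, a contradiction. This proves (ii), and (ii) clearly implies (iii).

Suppose that (i) fails. Take $h_j$, $s_j$ and $\theta$ as in the proof of Theorem \ref{effective}(b) for a nontrivial subgroup with finite abelianization, and with $h_1\notin N$. Let $p$ be a prime not dividing the determinant of the exponent sum matrix of the $s_j$. In any finite $p$-group quotient of $F$, the $\theta(s_j)$ generate the same subgroup as the $h_j$, by the Burnside basis theorem. The argument of Lemma \ref{serre} applies along the lower central series of this subgroup, with integer exponents. It shows that $h_1$ is not separated from $(\theta(s_1),\theta(s_1),\ldots,\theta(s_d),\theta(s_d))$. So (iii) fails.
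\end{proof}

\section{Applications to homology circle presentations}

Let $\kp$ be the standard $2$-complex of a presentation $\pe$. The condition $H_2(\kp;\Q)=0$ means that the exponent sum vectors of the relators are linearly independent. It holds for every presentation considered in \cite{bm}. For $d\geq0$ let
$$U_d=\hF(t_1,\ldots,t_d,y_1,y_2,\ldots)\big/\nc{y_1,y_2,\ldots},$$
and let $U_{d,m}$ be the analogous group with only $y_1,\ldots,y_m$. Killing the $y_j$ with $j>m$ gives a left inverse to the natural map $U_{d,m}\to U_d$. So we may regard $U_{d,m}$ as a subgroup of $U_d$.

\begin{thm}\label{universal}
The group $U_d$ is locally indicable. Let $\pe=\langle a_1,\ldots,a_{m+d}\mid r_1,\ldots,r_m\rangle$ be a presentation of a group $G$ with $H_2(\kp;\Q)=0$. Let $w_1,\ldots,w_d$ be words representing a basis of $H_1(G;\Q)$. Then the morphism
$$\theta:\hF(t_1,\ldots,t_d,y_1,\ldots,y_m)\to\hF(a_1,\ldots,a_{m+d}),\qquad t_i\mapsto w_i,\quad y_j\mapsto r_j,$$
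is an isomorphism. Its inverse induces a homomorphism $\rho:G\to U_d$ with $\rho(w_i)=t_i$ and $\ker\rho=\A(G)$. In particular, $G$ is locally indicable if and only if $\rho$ is injective.
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{main} for the presentation $\langle t_1,\ldots,t_d,y_1,y_2,\ldots\mid y_1,y_2,\ldots\rangle$. The exponent sum vectors of the $w_i$ and the $r_j$ form a basis of $K^{m+d}$, so $\theta$ is an isomorphism. It preserves powers, so it carries $\nc{y_1,\ldots,y_m}$ onto $\nc{r_1,\ldots,r_m}$. Thus $\theta^{-1}$ identifies the target of the Magnus map of $\pe$ with $U_{d,m}$. Let $\rho$ be the Magnus map followed by this identification, and apply Theorem \ref{main}.
\end{proof}

Any sufficient condition for local indicability now becomes an embedding theorem.

\begin{corollary}
The group $U_1$ contains every knot group, and every group covered by Theorems 2.5 and 2.9 and Corollaries 3.1 and 3.3 of \cite{bm}. The group $U_{n-1,1}$ contains every $n$-generator one-relator group whose relator is not a proper power and lies outside the commutator subgroup of the free group.
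\end{corollary}

\begin{proof}
These groups are locally indicable by \cite{h1}, \cite{bm} and \cite{br}. Each has a presentation with $H_2=0$ and the appropriate deficiency. For a knot group we use a Wirtinger presentation with one relator deleted.
\end{proof}

For a LOT the homomorphism $\rho$ can be computed explicitly. An edge $e$ from $\iota e$ to $\tau e$ with label $\ell e$ gives the relator $(\tau e)^{-1}(\ell e)^{-1}(\iota e)(\ell e)$. Take $w_1$ to be a vertex $v_0$, and index the $y_j$ by the edges. The elements $x_v=\theta^{-1}(v)$ satisfy
$$x_{v_0}=t_1,\qquad x_{\tau e}=x_{\ell e}^{-1}\,x_{\iota e}\,x_{\ell e}\,y_e^{-1}.$$
Suppose the labels $x_{\ell e}$ are known modulo $\hF_n$. Reading these equations along the tree from $v_0$ then determines every $x_v$ modulo $\hF_{n+1}$. The LOT group is locally indicable precisely when every word in the $x_v$ that lies in $\nc{\{y_e\}}$ is a consequence of the LOT relators.

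We end with three examples. In each of them the closure of $\nc R$ contains every generator other than $t$, so taking the closure would leave only a cyclic quotient of $G$.

\begin{ej}
Let $G=\langle a_0,\ldots,a_3,t\mid a_{i+1}^{-1}a_ia_{i+1}a_i^{-2}\ (i\in\Z/4)\rangle$ be the free product of Higman's group with $\Z$. By Lemma \ref{serre}, each $a_i$ is a product of eight conjugates in $\hF$ of powers of the relators. Taking $w_1=t$, the image of $\rho$ is $\langle t_1\rangle$.
\end{ej}

\begin{ej}
Let $G=\langle a,t\mid r\rangle$ with $r=tat^{-1}a^{-2}$. Here one can check directly that $a$ survives. Let $\mathfrak n$ be the closed ideal generated by $\log a$ in the Lie algebra of $\hF$. Its abelianization is the free $K[[z]]$-module on $\log a$, where $z=\operatorname{ad}\log t$. In this module
$$\log a=(e^z-2)^{-1}\log r,$$
while the logarithm of any element of $\nc r$ is a finite sum $\sum_j\lambda_je^{\nu_jz}\log r$. The series $e^{\nu z}$, $\nu\in K$, span a copy of the group algebra of the torsion-free abelian group $(K,+)$. In that algebra $e^z-2$ is not a unit. Hence $a\notin\nc r$.
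\end{ej}

\begin{ej}
Let $G=\langle a,t\mid r\rangle$ with $r=(tat^{-1})a(tat^{-1})^{-1}a^{-2}$, the Baumslag--Gersten group. Now $\log a=-\log r$ in the module of the previous example, so that computation detects nothing. Moreover $a$ dies in every nilpotent quotient of $G$, so it is a product of conjugates of $r^{\pm1}$ in each $Q_c(\{a,t\})$.

However, $G$ is locally indicable and $a\neq1$. By Theorem \ref{effective}(a), any such product has more than $k$ factors once $c\geq(9k+1)^{9k}$. By Theorem \ref{universal}, $G$ embeds in $U_{1,1}=\hF(t_1,y_1)/\nc{y_1}$.
\end{ej}

\end{document}
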